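\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumptions}[thm]{Assumptions}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\tO}{\widetilde O}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\title{The accuracy of Gaussian approximations for transition paths\\ at low temperature}
\author{Claude}
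\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study overdamped Langevin dynamics at temperature $\eps$, conditioned to pass from one minimum of the potential to another in time $T$. Lu, Stuart and Weber proposed to describe this path measure by its best Gaussian approximation in Kullback-Leibler divergence, and left open how accurate that description is. We show that for every confining Morse potential and $T=1/\eps$ the least divergence has exact order $\log(1/\eps)$.

When a single barrier separates the two minima we find the divergence up to a vanishing error. For $\log(1/\eps)\ll T\lesssim1/\eps$, the best mixture of $N\ll T/\sqrt\eps$ Gaussians has divergence $\log(T/(N\sqrt\eps))+C+\kappa\eps T+o(1)$, with explicit $C$ and $\kappa$. If also $\eps T\to0$, an explicit mixture of Gaussians has divergence tending to zero, and any $N\gg T/\sqrt\eps$ components suffice. The best single Gaussian fluctuates on the scale $\eps^{1/4}$ along the reaction path, and it can follow a reaction channel of arbitrarily small probability.
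\end{abstract}

\noindent\textbf{Key words.} Transition paths, Kullback-Leibler divergence, Gaussian mixtures, metastability.

\noindent\textbf{AMS subject classifications.} 60J60, 60G15, 60F10, 49J45.

\section{Introduction}
Chemical reactions and conformational changes of molecules are rare events. The system vibrates for a long time near one minimum of its energy and then crosses quickly to another. The crossings carry the information of interest, but a direct simulation hardly ever sees one. It is therefore important to have explicit descriptions of the ensemble of transition paths, and to know how far they can be trusted.

We work with the overdamped Langevin equation in $\R^d$,
\begin{equation}\label{sde}
dX_t=-\nabla V(X_t)\,dt+\sqrt{2\eps}\,dW_t .
\end{equation}
We write $\mu$ for its law on $[0,T]$ conditioned on $X_0=x_-$ and $X_T=x_+$, where $x_\pm$ are local minima of $V$.

Two classical descriptions of $\mu$ consist of a single path. Freidlin-Wentzell theory \cite{FW} selects the minimizers of the large deviation action and ignores fluctuations. Onsager-Machlup theory \cite{DB} maximizes small ball probabilities at fixed $\eps$. On the time scale $T=1/\eps$ it can favour paths that rest at a saddle \cite{PST}.

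Lu, Stuart and Weber \cite{LSW}, building on \cite{PSSW}, proposed to minimize the Kullback-Leibler divergence $D(\nu\|\mu)$ over Gaussian measures $\nu$ instead. For $T=1/\eps$ they computed the $\Gamma$-limit of a regularized version of $\eps D(\nu\|\mu)$, with the normalization constant of $\mu$ removed. They noted that this constant is needed to assess the quality of the approximation, and left the question open \cite[Section 3.3]{LSW}. For measures on $\R^d$ that concentrate at isolated nondegenerate minima the answer is known. One Gaussian per minimum suffices, and the best single Gaussian sits at the heaviest minimum \cite{LSW2}; see \cite{KR} for rates. In the same spirit, computations represent $\mu$ by one or a few Gaussians per reaction channel \cite{KAK,Du}. We know of no low temperature estimate of the resulting error.

This paper determines the error. For $T=1/\eps$ it has exact order $\log(1/\eps)$, whatever the shape of the landscape (Theorem~\ref{thm:general}). For a reaction over a single barrier we compute it to within $o(1)$, in any dimension and for mixtures as well (Theorem~\ref{thm:sharp}). For example, if $V(x)=\frac14(x^2-1)^2$ and $T=1/\eps$, then
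\[
\inf_{\nu\text{ Gaussian}}D(\nu\|\mu)=\frac32\log\frac1\eps+\frac12\log\frac{3e}{80\pi^2}+\frac98+o(1).
\]
The growth comes from two collective variables, the time at which the path climbs the barrier and the time at which it descends. Shifting either one moves the path along a curved family, which a Gaussian can follow only for a distance $\eps^{1/4}$. Mixing over these two times removes the obstruction. For $\log(1/\eps)\ll T\ll1/\eps$ this gives an explicit description of $\mu$ that is asymptotically exact in relative entropy, and hence in total variation (Theorem~\ref{thm:mix}).

Several features of this description have precedents. The two collective variables appear in the formal path integral calculation of \cite{CCR}. The rate of crossing is given by the Eyring-Kramers formula, proved in \cite{BEGK}. The Gumbel law for the duration of a crossing was proved in one dimension in \cite{CGLM}. Uniformly distributed transition layers were found for the Allen-Cahn Gibbs measure in \cite{OWW}; see also \cite{Sh} for instanton statistics in a quantum double well. Our proofs use the time-symmetric form of relative entropy on path space \cite{Fo,CGP}, its restriction to Gaussian marginals \cite{ACOS,LCBBR}, and Agmon-Davies weights \cite{HS,Da}. The main new step is a lower bound, valid for all Gaussian measures, that is sharp to the constant term.

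Section~\ref{sec:setup} gives the assumptions and notation. Section~\ref{sec:kl} reduces the divergence to a finite-dimensional action and introduces a family of Gaussian measures. The main results are stated in Section~\ref{sec:main}, discussed in Section~\ref{sec:concl} and proved in Section~\ref{sec:proofs}. Two appendices contain auxiliary estimates.

\section{Set-up and Notation}\label{sec:setup}

\subsection{Set-up}
Let $h$ be the infimum, over continuous paths from $x_-$ to $x_+$, of the maximum of $V$ along the path.

\begin{assumptions}
We always assume the following.
\begin{itemize}
\item[(A-1)] $V$ is smooth, and $V$ and each of its derivatives grow at most polynomially.
\item[(A-2)] The set $\EE$ of critical points is finite, each Hessian $H_c=D^2V(c)$, $c\in\EE$, is invertible, and $x_\pm$ are distinct local minima.
\item[(A-3)] $V(x)\to\infty$ and $\liminf|\nabla V(x)|>0$ as $|x|\to\infty$, and $\Delta V\le C(1+|\nabla V|^2)$.
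\end{itemize}
For the sharp results we add a single barrier condition.
\begin{itemize}
\item[(A-4)] Each point of $\mathcal S=\EE\cap\{V=h\}$ is a saddle of index one whose two unstable branches end at $x_-$ and $x_+$.
\end{itemize}
\end{assumptions}

\begin{rem}
The set $\mathcal S$ is nonempty by the mountain pass theorem, and we call its points channels. Condition (A-4) holds for a generic potential with two minima. It allows several channels, and any critical points at other levels.
\end{rem}

For $s\in\mathcal S$ let $-\lambda=-\lambda_s$ be the negative eigenvalue of $H_s$. We choose a unit eigenvector $e_s$ and parametrize the branches $\gamma_\pm=\gamma^s_\pm$ so that
\[
\dot\gamma_\pm=-\nabla V(\gamma_\pm),\qquad \gamma_\pm(t)=s\pm e^{\lambda t}e_s+O(e^{2\lambda t})\ \ (t\to-\infty),\qquad\gamma_\pm(+\infty)=x_\pm .
\]

The generator $\mathcal L=\eps\Delta-\nabla V\cdot\nabla$ is symmetric for the finite measure $\rho(dx)=e^{-V/\eps}dx$. Its Dirichlet form is $\mathcal D(f)=\eps\int|\nabla f|^2d\rho$. Let $q_t(x,x')=q_t(x',x)$ be the transition density with respect to $\rho$, and let $\mathsf R$ be the stationary path measure with marginal $\rho$. Write $\mu_t^{x,x'}$ and $\mathbb B_t^{x,x'}$ for the bridges of \eqref{sde} and of $\sqrt{2\eps}W$. With $\Psi=\frac12|\nabla V|^2-\eps\Delta V$, Girsanov's formula reads
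\begin{equation}\label{FK}
q_t(x,x')\,\mu_t^{x,x'}=\frac1{(4\pi\eps t)^{d/2}}\exp\Big(\frac{V(x)+V(x')}{2\eps}-\frac{|x-x'|^2}{4\eps t}-\frac1{2\eps}\int_0^t\Psi(X)\Big)\,\mathbb B_t^{x,x'} .
\end{equation}
By (A-3), $\Psi\ge(\frac12-C\eps)|\nabla V|^2-C\eps$. The normalization constant of \cite{LSW} is
\[
Z_{\mu,\eps}=\int\exp\Big(-\frac1{2\eps}\int_0^T\Psi(X)\Big)\,d\mathbb B_T^{x_-,x_+}.
\]
By \eqref{FK} it is an explicit multiple of $q_T:=q_T(x_-,x_+)$.

\subsection{Notation}
All limits are taken as $\eps\to0$. We write $\Lambda=\log(1/\eps)$, and $A\ll B$ means $A/B\to0$. Positive constants $c,C$ do not depend on $\eps$. A quantity is $\tO(A)$ if it is at most $\Lambda^CA$; for random variables this is meant in every $L^p$, $p<\infty$. The $L^2$ norm of a random variable is $\|\cdot\|$. Matrices carry the Frobenius norm, except that $|H_s|$ denotes $(H_s^2)^{1/2}$. For $c\in\EE$ we put
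\[
Z_c=(2\pi\eps)^{d/2}|\det H_c|^{-1/2}e^{-V(c)/\eps},
\]
and we abbreviate $H_\pm=H_{x_\pm}$ and $Z_\pm=Z_{x_\pm}$.

\section{Kullback-Leibler Minimization}\label{sec:kl}

\subsection{The Variational Problem}
Let $D(\nu\|\mu)=\E^\nu\log(d\nu/d\mu)$; we use this also for finite reference measures. Define
\[
\DD_N=\inf\big\{D(\nu\|\mu):\ \nu\text{ is a mixture of at most $N$ Gaussian measures on }C([0,T];\R^d)\big\}.
\]
If $\alpha\sim\Pi$ and $X\sim\nu_\alpha$ given $\alpha$, then
\begin{equation}\label{mixid}
D\Big(\int\nu_\alpha\,\Pi(d\alpha)\,\Big\|\,\mu\Big)=\int D(\nu_\alpha\|\mu)\,\Pi(d\alpha)-I(\alpha;X),
\end{equation}
where $I$ is the mutual information. In particular $\DD_N\ge\DD_1-\log N$. Our lower bounds on $\DD_1$ use only that the one-time marginals are Gaussian.

\subsection{Calculation of the Divergence}
Suppose that $X_t\sim N(m_t,\Sigma_t)$ with $m,\Sigma\in H^1$ and $\Sigma>0$. Let $z=X-m$, and let $S$ be the symmetric solution of $\dot\Sigma=S\Sigma+\Sigma S$. Put
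\begin{gather*}
v=\dot m+Sz,\qquad w=\nabla V(X)-\eps\Sigma^{-1}z,\qquad J=\E|w|^2,\qquad F=\E V(X)-\tfrac\eps2\log\det(2\pi e\Sigma),\\
\B(a,b)=\tfrac12\big(F(a)+F(b)\big)+\tfrac14\int_a^b\big(\E|v|^2+J\big)\,dt .
\end{gather*}
Since $\dot F=\E\,v\cdot w$, for every $t\in[a,b]$ we have
\begin{equation}\label{split}
\B(a,b)=F(t)+\tfrac14\int_t^b\E|w+v|^2+\tfrac14\int_a^t\E|w-v|^2 .
\end{equation}
Time reversal exchanges the two integrals.

Let $\bar g=\E\nabla V(X)$ and $\bar H=\E D^2V(X)$. By Gaussian integration by parts, $\bar g+\bar Hz$ is the projection of $\nabla V(X)$ onto affine functions. With $u=\dot m+\bar g$ and $U=\eps\Sigma^{-1}-S-\bar H$ we get
\begin{equation}\label{cost}
\E|w+v|^2=|u|^2+\|Uz\|^2+R,\qquad R:=\E|\nabla V(X)-\bar g-\bar Hz|^2 .
\end{equation}
Projecting onto Hermite polynomials of degree two and of degree one gives, respectively,
\begin{equation}\label{RJ}
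R\ge\tfrac12\sum_i\big|\Sigma^{1/2}\,\E[D^2\partial_iV(X)]\,\Sigma^{1/2}\big|^2,\qquad J\ge\big|\bar H\Sigma^{1/2}-\eps\Sigma^{-1/2}\big|^2 .
\end{equation}
The given marginals are those of the Ornstein-Uhlenbeck process
\begin{equation}\label{OU}
X=m+z,\qquad dz=-(\bar H+U)z\,dt+\sqrt{2\eps}\,dW .
\end{equation}

\begin{lem}\label{lem:red}
Let $\nu$ have Gaussian one-time marginals and $D(\nu\|\mu)<\infty$, and let $0<a<b<T$. Then $m,\Sigma\in H^1(a,b)$, $\Sigma>0$, and
\begin{equation}\label{lower}
D(\nu\|\mu)\ge\eps^{-1}\B(a,b)-\E\log q_a(x_-,X_a)-\E\log q_{T-b}(X_b,x_+)+\log q_T .
\end{equation}
The law of \eqref{OU} on $[a,b]$ has divergence $\eps^{-1}\B(a,b)$ from $\mathsf R$.
\end{lem}
\begin{proof}
On $[a,b]$ the density of $\mu$ with respect to $\mathsf R$ is $q_a(x_-,X_a)q_{T-b}(X_b,x_+)/q_T$. By \eqref{FK} its logarithm is bounded above by a polynomial. Hence $D(\nu_{[a,b]}\|\mathsf R)$ is finite, and it suffices to show that it is at least $\eps^{-1}\B(a,b)$.

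By Girsanov's theorem for measures of finite entropy \cite{Fo,Le}, under $\nu$ we have $dX=(\beta-\nabla V(X))dt+\sqrt{2\eps}\,dW$ with $\beta$ adapted, and
\[
\eps D(\nu_{[a,b]}\|\mathsf R)=F(a)+\tfrac14\E\int_a^b|\beta|^2 .
\]
It\^o's formula gives $m,\Sigma\in H^1$, and $\Sigma>0$ because the marginals have densities. The process \eqref{OU} has the same marginals and corresponds to $\beta^0=v+w$. Applying It\^o's formula to both processes gives $\E(\beta-\beta^0)\cdot\nabla\varphi(X_t)=0$ for almost every $t$ and for $\varphi\in\{V,x_i,x_ix_j\}$. Since $\beta^0$ is a linear combination of these gradients, $\E|\beta|^2\ge\E|v+w|^2$. Now use \eqref{split} with $t=a$.
\end{proof}

\subsection{A Family of Gaussian Measures}\label{sec:family}
Assume (A-4) and $T\gg\Lambda$. For $\alpha=(s,\tau_-,\tau_+)$ with $s\in\mathcal S$, put
\begin{equation}\label{param}
t_*=\frac{\tau_-+\tau_+}2,\qquad\ell=\frac{\tau_+-\tau_-}2,\qquad\omega=e^{-\lambda\ell},\qquad y=\frac{\lambda\omega^2}\eps .
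\end{equation}
We call $\alpha$ and $\sigma=(\sigma_-,\sigma_+)$ admissible if
\[
\Lambda^{-2}\le y\le\Lambda^2,\qquad\min(t_*,T-t_*)\ge\tfrac12\sqrt{T\Lambda},\qquad\eps^{1/3}\le\sigma_\pm\le C\eps^{1/4}.
\]

We define a Gaussian measure $\nu_{\alpha,\sigma}$ that follows $\gamma_-(\tau_--t)$ before time $t_*$ and $\gamma_+(t-\tau_+)$ afterwards. Draw independently $X_{t_*}\sim N(s,\eps|H_s|^{-1})$ and $\Theta_\pm\sim N(0,\sigma_\pm^2)$. Given these, the two halves of the path are independent. For the forward half, measure time from $t_*$ and put $\bar x(t)=\gamma_+(t-\ell)$. Then $X=\bar x+z$, where
\begin{equation}\label{lin}
\begin{aligned}
dz&=-D^2V(\bar x)z\,dt-f\,dt+\sqrt{2\eps}\,dW,\\
f&=\tfrac12\sigma_+^2D^3V(\bar x)[\dot{\bar x},\dot{\bar x}]+\tfrac\eps2\mathbf 1_{\{t>\ell\}}D^3V(x_+):H_+^{-1},
\end{aligned}
\end{equation}
and $z$ is conditioned on $\dot\gamma_+(0)\cdot z_\ell=|\dot\gamma_+(0)|^2\Theta_+$. The backward half is defined in the same way from $\gamma_-$, with time reversed. We keep this process on $[\Lambda,T-\Lambda]$. We join its ends to the prescribed endpoints by bridges of the linear equations with drift $-H_\pm(x-x_\pm)$.

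\section{Low Temperature Limit}\label{sec:main}

\subsection{Preliminaries}
Let $\Phi$ be the infimum of $\frac12\int|\nabla V(x)|\,|dx|$ over paths from $x_-$ to $x_+$. Equivalently, it is the infimum of $\frac14\int(|\dot x|^2+|\nabla V(x)|^2)\,dt$ over such paths of any duration. Under (A-4), $\Phi=h-\frac12(V(x_-)+V(x_+))$.

Under (A-4) we also need the Eyring-Kramers flux and the channel weights,
\[
\K=\sum_{s\in\mathcal S}\frac{\lambda_sZ_s}{2\pi},\qquad p_s=\frac{\lambda_sZ_s}{2\pi\K}.
\]
The $p_s$ do not depend on $\eps$. The anharmonicity of the branches and of the wells is measured by
\[
G_\pm=G_\pm^s=\int_\R\big|D^3V(\gamma_\pm)[\dot\gamma_\pm,\dot\gamma_\pm]\big|^2dt,\qquad
\kappa_\pm=\frac18\sum_i\big|H_\pm^{-1/2}D^2\partial_iV(x_\pm)H_\pm^{-1/2}\big|^2 .
\]
We always have $G_\pm>0$ (Lemma~\ref{lem:lin}). Finally, set
\[
C_s=\frac14\log(G_-^sG_+^s)+\frac12\log\frac e2-\log(2\pi\lambda_sp_s).
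\]
For the quartic double well of the introduction, $\lambda=1$, $G_\pm=3/10$ and $\kappa_\pm=9/8$.

\subsection{Main Results}
The first result needs no condition on the shape of the landscape.

\begin{thm}\label{thm:general}
Assume (A-1)--(A-3) and let $T=1/\eps$. For small $\eps$,
\[
c\log\frac1\eps\le\DD_1\le C\log\frac1\eps,\qquad\log Z_{\mu,\eps}=-\frac\Phi\eps+O\Big(\log\frac1\eps\Big).
\]
\end{thm}

For a single barrier the asymptotics are sharp.

\begin{thm}\label{thm:sharp}
Assume (A-1)--(A-4) and let $\Lambda\ll T\ll\eps^{-2}$. Then
\begin{equation}\label{qT}
q_T=(1+o(1))\frac{T\K}{Z_-Z_+},
\end{equation}
and for $1\le N\ll T/\sqrt\eps$,
\begin{equation}\label{main}
\DD_N=\log\frac T{N\sqrt\eps}+\min_{s\in\mathcal S}C_s+\eps T\min(\kappa_-,\kappa_+)+o(1+\eps T).
\end{equation}
\end{thm}

The logarithm disappears when we mix over all $\alpha$. Let $K\to\infty$ with $K\le\Lambda$. Let $\Pi$ be the law of $\alpha$ under which $s$, $t_*$ and $y$ are independent and
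\begin{itemize}
\item $s$ has law $(p_s)$;
\item $t_*$ is uniform on $[\sqrt{T\Lambda},T-\sqrt{T\Lambda}]$;
\item $y$ is a standard exponential variable conditioned to lie in $[1/K,K]$.
\end{itemize}
Thus $\lambda(\tau_+-\tau_-)-\log(\lambda/\eps)=-\log y$ is asymptotically a standard Gumbel variable.

\begin{thm}\label{thm:mix}
Under the assumptions of Theorem~\ref{thm:sharp}, let $\eps^{1/3}\le\sigma_-=\sigma_+\ll\eps^{1/4}$ and $\bar\nu=\int\nu_{\alpha,\sigma}\Pi(d\alpha)$. Then
\[
D(\bar\nu\|\mu)\le\tfrac12(\kappa_-+\kappa_+)\eps T+o(1+\eps T),
\]
and $\DD_N$ obeys the same bound if $N\gg T/\sqrt\eps$. In particular, for $\Lambda\ll T\ll1/\eps$ the total variation distance between $\bar\nu$ and $\mu$ tends to zero, and
\[
\DD_N\to\infty\ \text{ if }N\ll T/\sqrt\eps,\qquad\DD_N\to0\ \text{ if }N\gg T/\sqrt\eps .
\]
\end{thm}

The proof of Theorem~\ref{thm:sharp} also identifies the best single Gaussian.

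\begin{cor}\label{cor:min}
Assume (A-1)--(A-4) and $\Lambda\ll T\le C/\eps$. Let $\nu$ be Gaussian with $D(\nu\|\mu)=\DD_1+o(1)$. Along a subsequence of any sequence $\eps\to0$ there are a channel $s$ minimizing $C_s$ and times $\tau_\pm$ such that, locally uniformly in $t$,
\[
m(\tau_\pm\pm t)\to\gamma_\pm(t),\qquad\eps^{-1/2}\Sigma(\tau_\pm\pm t)\to(2/G_\pm)^{1/2}\,\dot\gamma_\pm(t)\otimes\dot\gamma_\pm(t).
\]
If $\eps T\ge c$, then $t_*/T\to1$ when $\kappa_-<\kappa_+$, and $t_*/T\to0$ when $\kappa_->\kappa_+$.
\end{cor}

\section{Conclusion}\label{sec:concl}

\subsection{Interpretation of the Best Gaussian}
Under $\mu$ the pair $(\tau_-,\tau_+)$ spreads over a region of area about $T$. A Gaussian that shifts $\gamma_\pm$ by a random time of variance $\sigma^2$ gains the entropy $\log\sigma$. It pays $G_\pm\sigma^4/8\eps$, because it can shift only along the tangent. The optimum is $\sigma^4=2\eps/G_\pm$, so one Gaussian covers an area about $\sqrt\eps$. This explains the logarithm in \eqref{main}. The term in $\eps T$ is the cost of the anharmonicity of the wells, and it becomes visible exactly at the scale $T=1/\eps$ of \cite{LSW}. The $\Gamma$-limit in \cite{LSW} is proved for Ornstein-Uhlenbeck processes with a uniformly positive drift matrix. These have $\Sigma=O(\eps)$, so by Corollary~\ref{cor:min} they do not attain $\DD_1+o(1)$.

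The best Gaussian maximizes $\lambda_sp_s(G_-^sG_+^s)^{-1/4}$ over channels, and not the probability $p_s$. The difference can be extreme. Take a ring-shaped valley in the plane with two channels $s_1,s_2$, and with $p_{s_2}$ as small as we like. Let $x_0=\gamma_+^{s_1}(0)$. Add $\eta^2\chi((x-x_0)/\eta)$ to $V$, where $\chi\in C_c^\infty$ and $D^3\chi(0)[\nabla V(x_0),\nabla V(x_0)]\ne0$. For small $\eta$ this perturbation is small in $C^1$, preserves the assumptions, and changes neither the weights nor $C_{s_2}$. Along the perturbed branch, $|D^3V[\dot\gamma,\dot\gamma]|\ge c/\eta$ for a time of order $\eta$, so $G_+^{s_1}\ge c/\eta$. Once $\eta$ is small, the best Gaussian follows $s_2$. Yet for $\Lambda\ll T\ll1/\eps$, Theorem~\ref{thm:mix} shows that $\mu$ gives this channel probability $p_{s_2}+o(1)$.

\subsection{Sampling, and What Remains Open}
To sample $\bar\nu$ one needs only the gradient lines from the saddles and linear equations along them. Used as the proposal of an independence sampler, $\bar\nu$ has mean acceptance probability at stationarity at least $1-2d_{\rm TV}(\bar\nu,\mu)$. This tends to one for $\Lambda\ll T\ll1/\eps$.

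For reactions through intermediate minima we have proved only the order of magnitude in Theorem~\ref{thm:general}. The dimension is fixed throughout.

\section{Proofs of Main Results}\label{sec:proofs}
We assume (A-4) and $\Lambda\ll T\ll\eps^{-2}$ in Sections~\ref{sec:trial}--\ref{sec:end}, except in Lemmas~\ref{lem:ends} and~\ref{lem:coarse}, which do not use (A-4).

\subsection{Asymptotics of the Gaussian Family}\label{sec:trial}
Here we allow endpoints $x\in B(x_-,\Lambda\sqrt\eps)$ and $x'\in B(x_+,\Lambda\sqrt\eps)$, and we put
\[
\widetilde D(\nu)=D(\nu\|\mu_T^{x,x'})-\log q_T(x,x').
\]
All errors are uniform in the endpoints and in the admissible parameters.

\begin{lem}\label{lem:ends}
Let $\nu$ be Gaussian on $[\Lambda,T-\Lambda]$, with $X_\Lambda-x_-$ and $X_{T-\Lambda}-x_+$ of size $\tO(\sqrt\eps)$. Complete it by linear bridges as in Section~\ref{sec:family}. Then
\[
\widetilde D(\nu)=D(\nu_{[\Lambda,T-\Lambda]}\|\mathsf R)+\log(Z_-Z_+)+o(1).
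\]
\end{lem}
\begin{proof}
By the chain rule, each end adds the expected log-density of the linear bridge with respect to the left side of \eqref{FK}. Apply \eqref{FK} to $V$ and to its quadratic Taylor polynomial at $x_\pm$. The linear bridge stays within $\tO(\sqrt\eps)$ of $x_\pm$, so the two exponents differ by $\tO(\sqrt\eps)$. The end therefore contributes $-\E\log q^\pm_\Lambda+o(1)$, where $q^\pm$ is the kernel of the quadratic potential. By Mehler's formula this is $\log Z_\pm+o(1)$.
\end{proof}

\begin{prop}\label{prop:trial}
For admissible parameters,
\begin{align*}
\widetilde D(\nu_{\alpha,\sigma})={}&\log\frac{Z_-Z_+}{\K p_s\lambda ye^{-y}}+\sum_\pm\Big(\frac{G_\pm\sigma_\pm^4}{8\eps}-\frac12\log(2\pi e\sigma_\pm^2)\Big)\\
&+\eps\big(\kappa_-t_*+\kappa_+(T-t_*)\big)+o(1+\eps T).
\end{align*}
There is also an estimator $\hat\alpha(X)$ with $\nu_{\alpha,\sigma}(\hat s\ne s)=o(1)$ and $\E(\hat\tau_\pm-\tau_\pm)^2=(1+o(1))\sigma_\pm^2$.
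\end{prop}
\begin{proof}
Given $X_{t_*}$, the two halves are independent copies of \eqref{sde} under $\mathsf R$. So we may treat them separately. We treat the forward half and drop the index $+$ from $\Theta$, $\sigma$ and $G$.

\emph{Step 1: the size of $z$.} Take $M$ and $\psi$ from Lemma~\ref{lem:lin}, shifted in time by $\ell$. Write $d\xi=\sqrt{2\eps}\,dW-f\,dt$. The conditioning in \eqref{lin} says that
\[
\Theta=\psi(\ell)\cdot z_\ell=\psi(0)\cdot z_0+\int_0^\ell\psi\cdot d\xi .
\]
Therefore
\[
\tilde z_t:=z_t-\Theta\dot{\bar x}(t)=\Gamma(t,0)z_0+\int_0^\infty\Gamma(t,t')\,d\xi_{t'},\qquad\Gamma(t,t')=\mathbf 1_{\{t'\le t\}}M(t,t')-\mathbf 1_{\{t'\le\ell\}}\dot{\bar x}(t)\psi(t')^T .
\]
By Lemma~\ref{lem:lin}, $|\Gamma(t,t')|\le Ce^{-c|t-t'|}$. The same lemma gives $|\psi|=\tO(\eps^{-1/2})$ on $[0,\ell]$, as well as $\int_0^\ell|\psi||f|\le C\sigma^2$ and
\begin{equation}\label{vs}
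\varsigma^2:=2\eps\int_0^\ell|\psi|^2=\frac{1+O(\eps^c)}{\lambda^2y},\qquad\E(\psi(0)\cdot z_0)^2=\frac{1+y}{\lambda^2y}(1+O(\eps^c)).
\end{equation}
After conditioning, $\xi$ can be represented with a Brownian motion $B$, independent of $(z_0,\Theta)$, as
\[
d\xi=\sqrt{2\eps}\,dB-f\,dt+\frac{2\eps}{\varsigma^2}\,\Xi\,\psi\,\mathbf 1_{\{t<\ell\}}dt,\qquad\Xi=\Theta-\psi(0)\cdot z_0-\int_0^\ell\psi\cdot(\sqrt{2\eps}\,dB-f\,dt)=\tO(1).
\]
Both drifts and $z_0$ are $\tO(\sqrt\eps)$. Hence $\tilde z_t=\tO(\sqrt\eps)$ uniformly in $t$.

\emph{Step 2: the cost of conditioning.} Relative to the unconditioned equation \eqref{lin}, the conditioned process has an additional adapted drift $\beta$. It vanishes for $t>\ell$, and it is affine in the path because both laws are Gaussian. By \eqref{vs},
\begin{align*}
\frac1{4\eps}\E\int|\beta|^2&=\E\,D\Big(N(0,\sigma^2)\,\Big\|\,N\Big(\psi(0)\cdot z_0-\int_0^\ell\psi\cdot f,\ \varsigma^2\Big)\Big)\\
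&=-\log(\lambda\sigma)-\frac12\log y+\frac y2+o(1).
\end{align*}

\emph{Step 3: the cost of linearizing.} The divergence of the forward half from \eqref{sde} is $\frac1{4\eps}\E\int|\beta+r|^2$, where
\[
r=\nabla V(\bar x+z)-\nabla V(\bar x)-D^2V(\bar x)z-f .
\]
Let $K_1$ be a large constant. For $t\le K_1\Lambda$, Step 1 and Taylor's formula give
\[
r=\tfrac12(\Theta^2-\sigma^2)D^3V(\bar x)[\dot{\bar x},\dot{\bar x}]+\tO(\eps^{3/4}).
\]
Since $\Theta^2-\sigma^2$ is orthogonal to all affine functions of the path, $\eps^{-1}\E\int\beta\cdot r=\tO(\eps^{1/4})$. Also $\frac1{4\eps}\E\int_0^{K_1\Lambda}|r|^2=G\sigma^4/8\eps+o(1)$. For $t\ge K_1\Lambda$, the vector $X_t-x_+$ has mean $O(\eps)$ and covariance $\eps H_+^{-1}+O(\eps^2)$. Our choice of $f$ then gives $\E|r|^2=4\kappa_+\eps^2+o(\eps^2)$.

Finally, $D(N(s,\eps|H_s|^{-1})\|\rho)=-\log Z_s-1+o(1)$. Adding this to the costs of both halves and applying Lemma~\ref{lem:ends} gives the formula, because $\K p_s=\lambda Z_s/2\pi$.

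\emph{Step 4: the estimator.} The Gaussian process $\tilde z$ solves an equation with noise $\sqrt{2\eps}\,dB$ and drift $\tO(\sqrt\eps)$. We use Gaussian tail bounds on unit intervals and a union bound. Outside an event of probability $\eps^{10}$, we get
\[
|X_t-\gamma_\pm(\pm(t-\tau_\pm)+\Theta_\pm)|\le\Lambda^C\sqrt\eps
\]
for all $t$ in the respective half. Let $\hat s$ be the channel nearest to the first maximum point of $V$ along the path. Let $\hat\tau_-$ be the first time at which $V(X_t)=V(\gamma_-^{\hat s}(0))$, and $\hat\tau_+$ the last time at which $V(X_t)=V(\gamma_+^{\hat s}(0))$; take $0$ if there is no such time. The function $V\circ\gamma_\pm$ has negative derivative. So on the good event $\hat s=s$ and $\hat\tau_\pm=\tau_\pm\mp\Theta_\pm+\tO(\sqrt\eps)$. The bad event adds at most $T^2\eps^{10}$ to the mean square error.
\end{proof}

\subsection{Mixtures and the Normalization Constant}
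\begin{proof}[Proof of \eqref{qT} and of Theorem~\ref{thm:mix}]
\emph{Step 1: the upper bound on $q_T$.} For small fixed balls $B_\pm$ around $x_\pm$, there is a function $f$ with $f=0$ on $B_-$, $f=1$ on $B_+$ and $\mathcal D(f)\le(1+o(1))\K$. This is the upper bound in the capacity estimate \cite[Theorem 3.1]{BEGK}. The function can be cut off outside $\{V\le h+1\}$, so the behaviour of $V$ at infinity plays no role. By reversibility and the spectral theorem,
\[
\mathsf R(X_0\in B_-,X_t\in B_+)\le\tfrac12\int(f(X_t)-f(X_0))^2d\mathsf R=\langle f,(1-e^{t\mathcal L})f\rangle_\rho\le t\,\mathcal D(f).
\]
Applying Lemma~\ref{lem:heat}(ii) to each variable of $q$ gives $q_T\le(1+o(1))T\K/(Z_-Z_+)$.

\emph{Step 2: the mixture.} Under $\Pi$, the parameter $\alpha$ has density $(1+o(1))p_s\lambda ye^{-y}/T$ on its support. Let $\operatorname{Ent}$ denote entropy with respect to counting measure times $d\tau_-d\tau_+$. Among laws with a given variance, the Gaussian has the largest entropy. So the estimator of Proposition~\ref{prop:trial} gives $\operatorname{Ent}(\alpha|X)\le\log(2\pi e\sigma_+^2)+o(1)$, and
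\[
I(\alpha;X)\ge-\E\log\frac{p_s\lambda ye^{-y}}T-\log(2\pi e\sigma_+^2)-o(1).
\]
We insert this and Proposition~\ref{prop:trial} into \eqref{mixid}. Since $\sigma_\pm^4\ll\eps$, we find
\begin{equation}\label{mixbound}
0\le D(\bar\nu\|\mu_T^{x,x'})\le\log\frac{Z_-Z_+q_T(x,x')}{T\K}+\tfrac12(\kappa_-+\kappa_+)\eps T+o(1+\eps T).
\end{equation}
With Step 1 this proves the bound on $D(\bar\nu\|\mu)$.

The argument is unchanged if we draw $X$ from $\nu_{\alpha',\sigma}$, where $\alpha'$ is $\alpha$ with $\tau_\pm$ rounded to a grid of mesh $\vartheta\ll\sigma_+$. This mixture has at most $CT\vartheta^{-2}\log K$ components. If $N\gg T/\sqrt\eps$, that number is below $N$ provided $K$, $\eps^{1/4}/\sigma_+$ and $\sigma_+/\vartheta$ diverge slowly enough. The remaining claims of Theorem~\ref{thm:mix} follow from Pinsker's inequality and from \eqref{main}, which is proved below.

\emph{Step 3: the lower bound on $q_T$.} For $T\le2\Lambda^2$, \eqref{mixbound} gives $q_T(x,x')\ge(1-o(1))T\K/(Z_-Z_+)$. For larger $T$, write $T=nT_0$ with $\Lambda^2\le T_0\le2\Lambda^2$. For $0\le k<n$ let $E_k$ be the event that $X_{jT_0}$ lies in $B(x_-,\Lambda\sqrt\eps)$ for $j\le k$ and in $B(x_+,\Lambda\sqrt\eps)$ for $j>k$. By the symmetry of $q$,
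\[
q_T\,\mu(E_k)=\iint q_{T_0}(x,x')\,P^-_k(dx)\,P^+_{n-1-k}(dx').
\]
Here $P_k^\pm$ is the law at time $kT_0$ of \eqref{sde} started at $x_\pm$, restricted to paths that lie in the ball at the grid times. Its mass is $1-o(1)$ by Lemma~\ref{lem:heat}(iii). The $E_k$ are disjoint, so summing over $k$ proves \eqref{qT}.
\end{proof}

\subsection{Compactness}
Let $\nu$ have Gaussian marginals and finite divergence. In this subsection $a=\eps$ and $b=T-\eps$. Solve $\dot Y=SY$ with $Y_a=\Sigma_a^{1/2}$, and put $\bx=(m,Y)$. Then $YY^T=\Sigma$, $|\dot\bx|^2=\E|v|^2$ and $|\bx-(c,0)|^2=\E|X-c|^2$. Let $\zeta$ be a standard normal vector, and define
\[
\W(\bx)=\E|\nabla V(m+Y\zeta)|^2,\qquad\bC=\EE\times\{0\},\qquad\mathcal A=\tfrac14\int_a^b(|\dot\bx|^2+J)\,dt .
\]
Expanding the square gives $J=2\E\Psi(X)+\eps^2\Tr\Sigma^{-1}$. Hence
\begin{equation}\label{JW}
J\ge(1-C\eps)\W-C\eps,\qquad\W(\bx)\ge c\min\{1,\dist(\bx,\bC)^2\}.
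\end{equation}
The second bound holds near $\bC$ by (A-2), on compact sets away from $\bC$ by continuity, and at infinity by (A-3).

\begin{lem}\label{lem:coarse}
We have
\[
\mathcal A+\frac{|\bx_a-(x_-,0)|^2+|\bx_b-(x_+,0)|^2}{8\eps}\le\eps D(\nu\|\mu)-\eps\log q_T+\frac{V(x_-)+V(x_+)}2+C\eps\Lambda .
\]
\end{lem}
\begin{proof}
By \eqref{FK}, $\eps\log q_\eps(x_\pm,x)\le\frac12(V(x)+V(x_\pm))-|x-x_\pm|^2/4\eps+C\eps\Lambda$. Insert this into \eqref{lower} and use $F\ge\E V(X)-C\eps\Tr\Sigma$.
\end{proof}

\begin{prop}\label{prop:comp}
Suppose that $\eps D(\nu\|\mu)\to0$. Along a subsequence there are $s\in\mathcal S$, times $\tau_\pm$ and numbers $L\to\infty$ with the following properties. We use the notation \eqref{param}.
\begin{itemize}
\item[(i)] $L\le\log\Lambda$ and $2L\le\min(\tau_-,\ell,T-\tau_+)$.
\item[(ii)] $|\bx(\tau_\pm\pm t)-(\gamma_\pm(t),0)|\le e^{-L^2}$ for $|t|\le L$.
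\item[(iii)] On the three intervals that make up the rest of $[a,b]$ we have $\int J=o(1)$, and $\bx$ converges uniformly to $(x_-,0)$, $(s,0)$ and $(x_+,0)$ respectively.
\end{itemize}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:coarse} and \eqref{qT}, $\mathcal A\le\Phi+o(1)$, $\bx_a\to(x_-,0)$ and $\bx_b\to(x_+,0)$. Extend $\bx$ by constants outside $[a,b]$. It is uniformly $\frac12$-H\"older continuous. Fix a small $r>0$. By \eqref{JW}, the set of times with $\dist(\bx,\bC)\ge r$ is covered by a bounded number of unit intervals.

Along a subsequence these intervals cluster around times $t^1<\dots<t^k$ whose distances diverge, and $\bx(t^j+\cdot)\to\by^j=(m^j,Y^j)$ locally uniformly. By lower semicontinuity,
\[
\sum_j\tfrac14\int_\R\big(|\dot\by^j|^2+\W(\by^j)\big)\le\Phi .
\]
Each $\by^j$ is nonconstant and has limits in $\bC$ at $\pm\infty$. Between clusters $\bx$ stays near a single point of $\bC$. So the $\by^j$ form a chain from $(x_-,0)$ to $(x_+,0)$.

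For each $\zeta$ the paths $x^j=m^j+Y^j\zeta$ form a chain from $x_-$ to $x_+$. Let $h(\zeta)\ge h$ be the maximum of $V$ along it. Then
\[
\sum_j\tfrac14\int\big(|\dot x^j|^2+|\nabla V(x^j)|^2\big)\ge\sum_j\tfrac12\int\Big|\frac d{dt}V(x^j)\Big|\ge\Phi+h(\zeta)-h .
\]
The left side has expectation at most $\Phi$, so $h(\zeta)=h$ almost surely. Since $\{V\le h\}$ is bounded, this forces $Y^j=0$.

Equality holds throughout. So the chain $(m^j)$ solves $\dot m=\nabla V(m)$ until it reaches the level $h$, and $\dot m=-\nabla V(m)$ afterwards. Its top is a critical point, for otherwise the gradient flow would push the whole chain below $h$. By (A-4), $k=2$, and up to time shifts the two pieces are $\gamma_-^s(-\cdot)$ and $\gamma_+^s$.

This defines $\tau_\pm$. As $\gamma_\pm$ is nowhere locally constant, $\tau_-\to\infty$ and $T-\tau_+\to\infty$. Letting $L\to\infty$ slowly gives (i) and (ii). The two windows in (ii) carry the action $\Phi-o(1)$, so the remaining action is $o(1)$. By \eqref{JW}, an excursion of fixed size from $\bC$ costs a fixed amount. This gives (iii).
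\end{proof}

\subsection{The Passage Through the Saddle}
The next estimate is the core of the lower bound.

\begin{prop}\label{prop:saddle}
In the setting of Proposition~\ref{prop:comp},
\[
\frac1\eps\B(\tau_--L,\tau_++L)\ge-\log(\lambda^2Z_s)+\sum_\pm\Big(\frac14+\frac14\log\frac{G_\pm}{2\eps}\Big)-o(1).
\]
\end{prop}
\begin{proof}
Write $\B$ for $\B(\tau_--L,\tau_++L)$. The right side is $h/\eps+O(\Lambda)$, so we may assume $\B\le h+C\eps\Lambda$. Take $t_*$ and $s$ as the origins of time and space. Superscripts $1$ and $\perp$ denote components along and orthogonal to $e_s$. Put
\[
t_1=\ell-L,\qquad n(t)=\|X_t\|,\qquad\bar n=\max_{|t|\le t_1}n,\qquad\delta_0^2=n(0)^2+\omega^2+\eps,\qquad\delta^2=\delta_0^2+\eps\Lambda .
\]
Then $\bar n$, $\delta_0$ and $\delta$ tend to zero, and $\delta^2=o(\delta_0)$. We write $\mathsf E$ for any error of the form $o(1)(\delta_0^2/\eps+|\log y|)$; this includes errors $o(1)$.

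We use \eqref{split} at $t=0$. Since $F(0)\ge h-Cn(0)^2$, \eqref{cost} gives
\[
\int_0^{\ell+L}\big(|u|^2+\|Uz\|^2\big)\le C\delta^2 .
\]
We realize the marginals of the forward half by \eqref{OU}. The backward half is treated in the same way.

\emph{Step 1: a priori bounds.} On $[0,t_1]$ we have $|\bar H-H_s|\le Cn$ and $|\bar g-H_sm|\le Cn^2$. So both $Q=X$ and $Q=z$ solve an equation
\[
dQ=(-H_sQ+\beta+r)\,dt+\sqrt{2\eps}\,dW,\qquad\int\|\beta\|^2\le C\delta^2,\qquad\|r\|\le C\bar n\|Q\| .
\]
Apply Duhamel's formula to $Q^\perp$ forward from $0$, and to $Q^1$ backward from $t_1$. This gives
\[
\|Q_t\|\le C\delta+e^{-\lambda(t_1-t)}\|Q^1_{t_1}\|+C\bar n\int_0^te^{-c(t-t')}\|Q_{t'}\|\,dt'+C\bar n\int_t^{t_1}e^{-\lambda(t'-t)}\|Q_{t'}\|\,dt' .
\]
In the supremum norm with weight $\delta+e^{-\frac34\lambda(t_1-t)}\|Q^1_{t_1}\|$, the integral terms can be absorbed. Hence
\begin{equation}\label{shadow}
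\|Q_t\|\le C\delta+Ce^{-\frac34\lambda(t_1-t)}\|Q^1_{t_1}\|,\qquad\|Q_{t_1}^\perp\|\le C\delta+C\bar n\|Q^1_{t_1}\| .
\end{equation}
By Proposition~\ref{prop:comp}(ii), $\|X^1_{t_1}\|\le Ce^{-\lambda L}$. It follows that
\begin{equation}\label{nint}
\int_0^{t_1}n\le C\delta\ell+o(1),\qquad\int_0^{t_1}e^{-\lambda t}n^2\le C\delta^2+Ce^{-\lambda L}\omega=o(\delta_0).
\end{equation}
Next, $\delta\log(1/\delta_0)\to0$, because $\delta_0\ge\sqrt\eps$ and $\delta\le\delta_0+\sqrt{\eps\Lambda}$. So $\lambda\delta\ell=\delta\log(\delta_0/\omega)+o(1)$. Since $\omega\le\delta_0$ and $\omega^2=\eps y/\lambda$, we conclude that
\begin{equation}\label{dl}
\delta\ell=\mathsf E,\qquad\omega e^{C\delta\ell}\le(1+o(1))\delta_0 .
\end{equation}

\emph{Step 2: the cost of the mean.} We have $\frac d{dt}(e^{-\lambda t}m^1)=e^{-\lambda t}(u^1+O(n^2))$ and $e^{-\lambda t_1}m^1_{t_1}=(1+o(1))\omega$. By \eqref{nint}, $\int_0^{t_1}e^{-\lambda t}u^1=\omega-m_0^1+o(\delta_0)$. The Cauchy-Schwarz inequality gives
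\begin{equation}\label{mean}
\frac1{4\eps}\int_0^{t_1}|u|^2\ge\frac\lambda{2\eps}(\omega-m_0^1)^2-\mathsf E .
\end{equation}
For the backward half, $m_0^1$ changes sign.

\emph{Step 3: the cost of the covariance.} Define $\sigma=\sigma_+$ by $\|z^1_{t_1}\|=\lambda e^{-\lambda L}\sigma$. Then $\sigma=o(1)$ by Proposition~\ref{prop:comp}(ii). Let $\psi$ solve $\dot\psi=\bar H\psi$ with $\psi(t_1)$ parallel to $e_s$. Since $|\bar H-H_s|\le C\bar n$, a cone $|\psi^\perp|\le C\bar n|\psi^1|$ is invariant backward in time. Normalizing $\psi^1(0)=1$, we get
\[
\psi^1(t)=\exp\Big(-\lambda t+O\Big(\int_0^tn\Big)\Big),\qquad\varsigma^2:=2\eps\int_0^{t_1}|\psi|^2=(1+o(1))\frac\eps\lambda .
\]
Put $\theta_t=\psi(t)\cdot z_t$. By \eqref{nint} and \eqref{dl},
\[
\|\theta_0\|^2=\Sigma_0^{11}+o(\delta_0^2),\qquad\|\theta_{t_1}\|=\lambda\omega\sigma e^{O(\delta\ell)+o(1)}=o(\delta_0).
\]
Now $\frac1{4\eps}\int_0^{t_1}\|Uz\|^2$ is the divergence of $z$ from the process with $U=0$ and the same initial law. For that process, $\theta_{t_1}$ has law $N(\theta_0,\varsigma^2)$ given $z_0$. The conditional variance of $\theta_{t_1}$ under \eqref{OU} is at most $\|\theta_{t_1}\|^2$. So the data processing inequality gives
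\begin{equation}\label{var}
\begin{aligned}
\frac1{4\eps}\int_0^{t_1}\|Uz\|^2&\ge\frac{\|\theta_{t_1}-\theta_0\|^2}{2\varsigma^2}+\frac12\log\frac{\varsigma^2}{\|\theta_{t_1}\|^2}-\frac12\\
&\ge\frac{\lambda\Sigma_0^{11}}{2\eps}-\frac12\log(\lambda^2y\sigma^2)-\frac12-\mathsf E .
\end{aligned}
\end{equation}

\emph{Step 4: summation.} By Taylor's formula,
\[
\frac{F(0)}\eps=\frac h\eps+\frac{\E\,X_0\cdot H_sX_0}{2\eps}-\frac12\log\det(2\pi e\Sigma_0)+\mathsf E .
\]
Add \eqref{mean} and \eqref{var} for both halves. They contribute $\lambda\E(X_0^1)^2/\eps$, which turns $H_s$ into $|H_s|$. We obtain
\begin{equation}\label{sum}
\begin{aligned}
\frac\B\eps\ge{}&\frac h\eps+\Big[\frac{\E\,X_0\cdot|H_s|X_0}{2\eps}-\frac12\log\det(2\pi e\Sigma_0)\Big]+\big[y-\log y-1\big]\\
&-2\log\lambda+\sum_\pm\Big(\frac1{4\eps}\int_\pm R-\log\sigma_\pm\Big)-\mathsf E,
\end{aligned}
\end{equation}
where $\int_\pm$ is the integral over the window $|t\mp\ell|\le L$.

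Since $\delta_0^2/\eps\le C(1+y+\E\,X_0\cdot|H_s|X_0/\eps)$, the brackets absorb $\mathsf E$. This has two consequences. First, $\sigma_\pm\le1$ and $\B\le h+C\eps\Lambda$ imply $\delta^2\le C\eps\Lambda$. Second, minimizing over $m_0$, $\Sigma_0$ and $y$ gives
\begin{equation}\label{sum2}
\frac\B\eps\ge-\log(\lambda^2Z_s)+\sum_\pm\Big(\frac1{4\eps}\int_\pm R-\log\sigma_\pm\Big)-o(1).
\end{equation}

\emph{Step 5: the cost of curvature.} It remains to show that each summand in \eqref{sum2} is at least $\frac14+\frac14\log(G_\pm/2\eps)-o(1)$. This is clear if $\sigma\le\eps^{1/3}$. Otherwise $e^{CL}\delta=o(\sigma)$ for every $C$, because $L\le\log\Lambda$. Let $\chi=z^1_{t_1}/\|z^1_{t_1}\|$. By \eqref{shadow},
\[
z_{t_1}=\sigma\chi\,\dot\gamma_+(-L)+o(\sigma e^{-\lambda L})\quad\text{in }L^2 .
\]
On the window we have $|\bar H(t)-D^2V(\gamma_+(t-\ell))|\le Ce^{-L^2}$. Lemma~\ref{lem:lin} gives $|M(\cdot,-L)|\le Ce^{\lambda L}$. By Gronwall's inequality,
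\[
z_t=M(t-\ell,-L)z_{t_1}+O\big(e^{CL}(\delta+e^{-L^2}\sigma)\big)=\sigma\chi\,\dot\gamma_+(t-\ell)+o(\sigma)\quad\text{in }L^2 .
\]
Therefore, uniformly on the window,
\begin{equation}\label{cov}
\Sigma_t=\sigma^2\big(\dot\gamma_+\otimes\dot\gamma_+(t-\ell)+o(1)\big).
\end{equation}
By \eqref{RJ} and Fatou's lemma, $\int_+R\ge\frac12(G_+-o(1))\sigma^4$. The function $G_+\sigma^4/8\eps-\log\sigma$ has its minimum at $\sigma^4=2\eps/G_+$, and the minimum is the claimed value.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:sharp} and Corollary~\ref{cor:min}}\label{sec:end}
We have already proved \eqref{qT}.

\emph{Upper bound in \eqref{main}.} Choose $s$ to minimize $C_s$, and take $\sigma_\pm^4=2\eps/G_\pm$. Let $\eta\to0$ slowly. Consider the $(\tau_-,\tau_+)$ on a grid of mesh $\eps^{1/4}/\eta$ for which $|y-1|\le\eta$ and the time spent in the well with the larger $\kappa$, that is $t_*$ or $T-t_*$, lies in $[\eta T/2,\eta T]$. These points are admissible, and there are at least $c\eta^4T/\sqrt\eps\ge N$ of them. By Proposition~\ref{prop:trial} and \eqref{qT}, each $D(\nu_{\alpha,\sigma}\|\mu)$ equals the right side of \eqref{main} with $N=1$.

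Let $\alpha$ be uniform on $N$ of these points, and round $\hat\tau_\pm$ to the grid. In grid units the error is an integer vector whose second moment is $O(\eta^2)$. Its entropy therefore tends to zero. So $I(\alpha;X)\ge\log N-o(1)$, and \eqref{mixid} gives the upper bound.

\emph{Lower bound in \eqref{main}.} By \eqref{mixid} it suffices to take $N=1$. We may assume $\eps D(\nu\|\mu)\to0$ and work along a subsequence as in Proposition~\ref{prop:comp}. Fix $\eta>0$. Since $\int q_t(x,\cdot)\,d\rho=1$, Lemma~\ref{lem:heat}(ii) gives a constant $L_1$ with $\sup_xq_{L_1}(x,x_\pm)\le(1+\eta)/Z_\pm$. Apply \eqref{lower} on $[L_1,T-L_1]$, and then \eqref{split}, \eqref{cost} and \eqref{qT}. We get
\begin{equation}\label{final}
D(\nu\|\mu)\ge\frac1\eps\B(\tau_--L,\tau_++L)+\frac1{4\eps}\int_{\mathcal I}R+\log(T\K)-2\eta-o(1),
\end{equation}
where $\mathcal I=[L_1,T-L_1]\setminus[\tau_--L,\tau_++L]$.

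By Proposition~\ref{prop:comp}(iii), outside the two windows we have $J=o(\eps)$, except on a set of times of measure $o(1/\eps)$. Put $P=(\Sigma/\eps)^{1/2}$. At the unexceptional times, \eqref{RJ} gives $\bar HP-P^{-1}\to0$. Near the saddle this is impossible, because
\[
|\bar HP-P^{-1}|^2\ge|P\bar He_s-P^{-1}e_s|^2\ge-4\,e_s\cdot\bar He_s\ge c .
\]
Hence $\ell=o(1/\eps)$. Near $x_\pm$, the identity $|\bar HP-P^{-1}|^2=|\bar HP|^2+|P^{-1}|^2-2\Tr\bar H$ shows that $P$ and $P^{-1}$ are bounded. So $P^2\to H_\pm^{-1}$, and \eqref{RJ} gives $R\ge4\kappa_\pm\eps^2-o(\eps^2)$. Therefore
\begin{equation}\label{wells}
\frac1{4\eps}\int_{\mathcal I}R\ge\eps\big(\kappa_-t_*+\kappa_+(T-t_*)\big)-o(1+\eps T).
\end{equation}
Insert \eqref{wells} and Proposition~\ref{prop:saddle} into \eqref{final}, use $\K/Z_s=\lambda/(2\pi p_s)$, and let $\eta\to0$. This yields
\begin{equation}\label{final2}
D(\nu\|\mu)\ge\log\frac T{\sqrt\eps}+C_s+\eps\big(\kappa_-t_*+\kappa_+(T-t_*)\big)-o(1+\eps T),
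\end{equation}
and Theorem~\ref{thm:sharp} follows.

In Corollary~\ref{cor:min} all these inequalities are equalities up to $o(1)$. By \eqref{final2}, $s$ minimizes $C_s$ and $t_*$ lies as claimed. By Step 5 above, $\sigma_\pm^4=(1+o(1))2\eps/G_\pm$. Then \eqref{cov} gives the limit of the covariance.\qed

\subsection{Proof of Theorem~\ref{thm:general}}
Now $T=1/\eps$, and (A-4) is not assumed.

\emph{Step 1: a weight.} Let $\phi$ be the distance from $x_-$ in the metric $\frac12(|\nabla V|^2+\eps)^{1/2}|dx|$. Put $\Phi_\eps=\phi(x_+)$ and $\mathsf d(u)=\min\{1,\dist(u,\phi(\EE))\}$. By (A-2) and (A-3), $\mathsf d(\phi(x))\le C_0(|\nabla V(x)|^2+\eps)$. For a large constant $K$ let $\varphi=g\circ\phi$, where
\[
g(0)=0,\qquad g'(u)=\Big(1-\frac{K\eps}{\mathsf d(u)}\Big)\mathbf 1\{u\le\Phi_\eps,\ \mathsf d(u)\ge K\eps\Lambda\}.
\]
Then $\varphi(x_+)\ge\Phi_\eps-C\eps\Lambda$. The set where $\nabla\varphi\ne0$ is bounded uniformly in $\eps$ and $K$. Almost everywhere on it,
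\begin{equation}\label{weight}
|\nabla V|^2\ge(K\Lambda/C_0-1)\eps,\qquad4|\nabla\varphi|^2\le|\nabla V|^2-(K/C_0-1)\eps .
\end{equation}
In particular $|\nabla\varphi|\le\frac12|\nabla V|$, so $\Phi_\eps-C\eps\Lambda\le\Phi\le\Phi_\eps$.

\emph{Step 2: an upper bound on $q_T$.} Let $\chi=\min\{1,\eps^2e^{\eta|\nabla V|^2/\eps}\}$ with a small constant $\eta$. Expanding $\int|\eps\nabla f-\frac12\chi f\nabla V|^2d\rho\ge0$ gives $\mathcal D(f)\ge\int Pf^2d\rho$, where
\[
P=\frac{\chi(2-\chi)}{4\eps}|\nabla V|^2-\frac\chi2\Delta V-\frac12\nabla\chi\cdot\nabla V .
\]
Where $\chi<1$ we have $P\ge\chi(|\nabla V|^2/8\eps-C)\ge-C\eps^2$. Where $\chi=1$ we have $P=\Psi/2\eps\ge0$. For large $K$, \eqref{weight} then gives $P\ge|\nabla\varphi|^2/\eps-C\eps^2$ almost everywhere. So for $f=e^{\varphi/\eps}e^{t\mathcal L}f_0$,
\[
\frac12\frac d{dt}\int f^2d\rho=-\mathcal D(f)+\frac1\eps\int|\nabla\varphi|^2f^2d\rho\le C\eps^2\int f^2d\rho .
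\]
Let $B_\pm$ be balls of radius $O(\sqrt\eps)$ around $x_\pm$, and take $f_0=\mathbf 1_{B_-}$. For $t\le2T$ we get
\[
\mathsf R(X_0\in B_-,X_t\in B_+)\le C(Z_-Z_+)^{1/2}e^{-\varphi(x_+)/\eps}.
\]
Applying Lemma~\ref{lem:heat}(ii) to both variables of $q$ gives
\begin{equation}\label{qup}
\log q_T\le-\tfrac12\log(Z_-Z_+)-\Phi_\eps/\eps+C\Lambda .
\end{equation}

\emph{Step 3: a Gaussian measure.} Let $m$ be a minimizing geodesic from $x_-$ to $x_+$ for the metric of Step 1, parametrized so that $|\dot m|^2=|\nabla V(m)|^2+\eps$. If $\ell$ is its duration, then
\[
\Phi_\eps=\tfrac14\int_0^\ell\big(|\dot m|^2+|\nabla V(m)|^2+\eps\big)\ge\Phi+\eps\ell/4 .
\]
So $\ell\le C\Lambda$. Let the mean follow this geodesic from time $\Lambda$ and then rest at $x_+$. Let $\Sigma/\eps$ move linearly from $H_-^{-1}$ to $H_+^{-1}$ during $[\Lambda,\Lambda+1]$, and stay constant afterwards.

Up to time $\Lambda+\ell+1$ we have $\E|v|^2+J=|\dot m|^2+|\nabla V(m)|^2+O(\eps)$. Later, $\E|v|^2+J=O(\eps^2)$. At the two ends, $F=-\eps\log Z_\pm+O(\eps^2)$. Let $\nu$ be the process \eqref{OU}, completed by linear bridges. Lemmas~\ref{lem:red} and~\ref{lem:ends} give
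\[
0\le D(\nu\|\mu)\le\log q_T+\tfrac12\log(Z_-Z_+)+\Phi_\eps/\eps+C\Lambda .
\]
With \eqref{qup} this proves $\DD_1\le C\Lambda$. It also shows that \eqref{qup} is sharp up to $O(\Lambda)$. By \eqref{FK}, this is the claim about $Z_{\mu,\eps}$.

\emph{Step 4: the lower bound.} Let $\nu$ be Gaussian with $D(\nu\|\mu)\le C\Lambda$. We find an event that is likely under $\nu$ and unlikely under $\mu$. By Lemma~\ref{lem:coarse} and \eqref{JW}, $\int(|\dot\bx|^2+\W)\le C$, and the ends of $\bx$ converge to $(x_\pm,0)$. So there is a time $t_0\in[c,T-c]$ at which $\dist(\bx,\bC)$ equals a small constant $r$. By time reversal we may assume $t_0\le T/2$. The Paley-Zygmund inequality gives a constant $c_0>0$ with $\nu(|\nabla V(X_{t_0})|\ge c_0)\ge c_0$.

We have $\W\le C\eps$ on a subset of $[2T/3,T-1]$ of measure at least $T/4$. So there are $x_0\in\EE$ and times $t_1,t_2$ in this interval with $t_2-t_1\ge cT$ and $\E|X_{t_i}-x_0|^2\le C\eps$. For a large constant $K$, the event
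\[
E=\big\{|\nabla V(X_{t_0})|\ge c_0,\ \ X_{t_1},X_{t_2}\in B(x_0,K\sqrt\eps)\big\}
\]
has $\nu(E)\ge c_0/2$.

Let $2\le j\le(t_2-t_1)/2$ be real. We move a stretch of time $j$ from the stay near $x_0$ to the start. By Lemma~\ref{lem:heat}(i) and (iii), for all $x''$,
\[
q_{t_0+j}(x_-,x'')=\int q_{j-1}(x_-,x)\,q_{t_0+1}(x,x'')\,\rho(dx)\ge c\,q_{t_0}(x_-,x'').
\]
The function $t\mapsto q_t(x_0,x_0)=\int q_{t/2}(x_0,\cdot)^2d\rho$ is nonincreasing. So for $x,x'\in B(x_0,K\sqrt\eps)$ and $t=t_2-t_1$, Lemma~\ref{lem:heat}(i) gives
\[
q_t(x,x')\le Cq_{t+2}(x_0,x_0)\le Cq_{t-j-2}(x_0,x_0)\le Cq_{t-j}(x,x').
\]
Write $q_T\mu(E)$ as an integral of four kernels and insert these two bounds. This gives $\mu(E)\le C\mu(|\nabla V(X_{t_0+j})|\ge c_0)$. Integrating over $j$,
\[
T\mu(E)\le C\,\E^\mu\int_0^T|\nabla V(X)|^2\le C+C\,\E^\mu\int_0^T\Psi(X)\le C-C\eps\log Z_{\mu,\eps}\le C .
\]
The third inequality is $D(\mu\|\mathbb B_T^{x_-,x_+})\ge0$. Hence $D(\nu\|\mu)\ge\nu(E)\log(1/\mu(E))-\log2\ge c\Lambda$.\qed

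\appendix
\section{Estimates for the Transition Density}

\begin{lem}\label{lem:heat}
Assume (A-1)--(A-3). The following statements hold for small $\eps$.
\begin{itemize}
\item[(i)] Given $K,t_0>0$ there is $C$ such that $q_t(x,x'')\le Cq_{t+1}(x',x'')$ for all $t\ge t_0$, $x''\in\R^d$, $x_0\in\EE$ and $x,x'\in B(x_0,K\sqrt\eps)$.
\item[(ii)] Given $\eta>0$ there are $K$ and $L_1$ such that every nonnegative solution of $\partial_tu=\mathcal Lu$ on $(-L_1,1)\times\R^d$ satisfies
\[
u(0,x_\pm)\le\frac{1+\eta}{Z_\pm}\,\sup_t\int_{B(x_\pm,K\sqrt\eps)}u(t,\cdot)\,d\rho .
\]
\item[(iii)] Started at $x_\pm$, the solution of \eqref{sde} leaves $B(x_\pm,\Lambda\sqrt\eps)$ before time $\eps^{-2}$ with probability $o(1)$. For a large constant $K$ and each $t\le\eps^{-2}$, it lies in $B(x_\pm,K\sqrt\eps)$ at time $t$ with probability at least $\frac12$.
\end{itemize}
\end{lem}
\begin{proof}
In the variable $\xi=(x-x_0)/\sqrt\eps$, the coefficients of $\mathcal L$ converge locally smoothly to those of $\mathcal L_0=\Delta-H_{x_0}\xi\cdot\nabla$. So (i) is the parabolic Harnack inequality.

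For (ii) let $H=H_\pm$ and $\mathsf g=N(0,H^{-1})$. The process generated by $\mathcal L_0$ and started at $0$ has the following density with respect to $\mathsf g$:
\[
k_t(\xi)=\det(I-e^{-2tH})^{-1/2}\exp\big(-\tfrac12\xi\cdot H(e^{2tH}-I)^{-1}\xi\big).
\]
Choose $L_1$ so that $\sup k_{L_1-1}<1+\eta$. If (ii) fails, there are $\eps\to0$, $K\to\infty$ and solutions with $u(0,x_\pm)>1+\eta$ for which the supremum is at most $Z_\pm$. By Harnack's inequality and interior estimates, a rescaled subsequence converges locally uniformly. The limit $u_0\ge0$ solves $\partial_tu_0=\mathcal L_0u_0$ and has $\int u_0(t,\cdot)\,d\mathsf g\le1$ for all $t$.

Test the equation for $u_0(-t,\cdot)$ against $\chi(\xi/r)k_t(\xi)$, where $\chi$ is a smooth cutoff. The terms containing derivatives of $\chi$ vanish as $r\to\infty$, because $k_t$ and $\nabla k_t$ have Gaussian decay uniformly for $t\le L_1$. Hence
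\[
u_0(0,0)=\int u_0(1-L_1,\cdot)\,k_{L_1-1}\,d\mathsf g<1+\eta,
\]
a contradiction.

For (iii) let $f=e^{(V-V(x_\pm))/2\eps}$. Near $x_\pm$ we have $\mathcal Lf=-\Psi f/2\eps\le C-f$. If $\tau$ is the exit time from $B(x_\pm,\Lambda\sqrt\eps)$, then $\E f(X_{t\wedge\tau})\le1+Ct$ and $\E[f(X_t);t<\tau]\le C$. Both claims follow from Markov's inequality.
\end{proof}

\section{Linearization Along a Gradient Line}

\begin{lem}\label{lem:lin}
Let $\gamma=\gamma_\pm^s$, and let $M(t,t')$ be the fundamental matrix of $\dot z=-D^2V(\gamma)z$. Let $\psi$ solve $\dot\psi=D^2V(\gamma)\psi$ with $\psi(0)=\dot\gamma(0)/|\dot\gamma(0)|^2$. Then
\begin{gather*}
\psi(t)=\pm\lambda^{-1}e^{-\lambda t}\big(e_s+O(e^{ct})\big)\qquad(t\to-\infty),\\
\big|M(t,t')-\mathbf 1_{\{t'\le0\}}\dot\gamma(t)\psi(t')^T\big|\le Ce^{-c(t-t')}\qquad(t'\le t).
\end{gather*}
Moreover $G_\pm>0$.
\end{lem}
\begin{proof}
Let $(h_i,e_i)$ be the eigenpairs of $H_s$, with $h_1=-\lambda$ and $e_1=e_s$. As $t\to-\infty$, $D^2V(\gamma)$ converges to $H_s$ exponentially fast. By Levinson's theorem \cite{Ea} there is a basis of solutions $z_i=e^{-h_it}(e_i+O(e^{ct}))$. Its dual basis $\psi_i=e^{h_it}(e_i+O(e^{ct}))$ solves the adjoint equation.

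The solutions that vanish at $-\infty$ are the multiples of $z_1$, so $\dot\gamma=\pm\lambda z_1$. Since $\psi\cdot\dot\gamma=1$, we have $\psi=\pm\lambda^{-1}\psi_1+\sum_{i>1}c_i\psi_i$. This gives the expansion of $\psi$. It also gives
\[
M(t,t')-\dot\gamma(t)\psi(t')^T=\sum_{i>1}\big(z_i(t)-c_i\dot\gamma(t)\big)\psi_i(t')^T,
\]
which proves the bound for $t'\le t\le0$. For $0\le t'\le t$ the bound holds because $D^2V(\gamma)\to H_\pm>0$. The remaining case follows by composition.

Finally, $\frac d{dt}\ddot\gamma=-D^2V(\gamma)\ddot\gamma-D^3V(\gamma)[\dot\gamma,\dot\gamma]$. If $G_\pm=0$, then $\ddot\gamma$ solves the linearized equation and vanishes at $-\infty$. So $\ddot\gamma=\lambda\dot\gamma$, which is impossible because $\gamma$ is bounded.
\end{proof}

\end{document}
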